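\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Saturation of stochastic transport in the Lorenz equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the heat transport in the Lorenz equations, with white noise added to all three modes, is bounded independently of the noise amplitude $A$. The upper bound of Agarwal and Wettlaufer grows as $A^2$. We replace it by $\av{XY}\le\beta\rho+C$, where $C$ depends on neither $A$ nor the Rayleigh number $\rho$, and we show that the transport converges to $\beta[\rho+2\sigma^2/(1+\beta)]$ as $A\to\infty$. Hence strong noise carries more heat than any deterministic solution, at every Rayleigh number, but only by a finite amount. Both results extend to unequal amplitudes, and when the noise in the two temperature modes balances their damping the limit is the exact maximum over noise strengths. The method uses the Fisher information of the stationary density relative to a Gaussian background. It also gives a closed form bound that improves on every quadratic auxiliary function at every $\rho$ and $A$. Finally, we show that polynomial auxiliary functions of any fixed degree miss the saturation, because their bounds grow at least linearly with $A$.
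\end{abstract}

\maketitle

\section{Introduction}

Random forcing supplies energy to a dissipative system, and one might expect every flux in the system to grow as the forcing is made stronger. However, a flux is a correlation, and the forcing that amplifies two fields can also decorrelate them. This competition is of particular interest in thermal convection, where noise represents unresolved motion and the central quantity is the heat flux. Its consequences are being studied for stochastic convection between plates \cite{FP26,FLN26} and in the three mode model of Lorenz \cite{Lorenz63}. In that model, noise can destabilize the conductive state \cite{CZH21} and mimic reversals of the mean wind \cite{BW26}.

The maximal transport in the deterministic Lorenz equations is known exactly \cite{Malkus72,Knobloch79,SD15}, and Agarwal and Wettlaufer \cite{AW16} extended the bound to additive noise. Fantuzzi \cite{Fantuzzi15} improved their result at low Rayleigh number, and sum-of-squares methods now provide a hierarchy of bounds built from polynomial auxiliary functions \cite{CGHP14,FGHC16,KOSB16,Goluskin18}. Weady \emph{et al.} \cite{Weady18} measured the transport in an analog circuit, where it passes through a minimum and then rises roughly linearly with the noise amplitude. To our knowledge, every existing bound diverges with that amplitude, and it has not been determined whether the transport itself does. Here we show that it saturates, and we find the value at which it does so. We set out the model in \S\ref{sec:model} and derive the bounds in \S\ref{sec:bounds}. Their meaning and limitations are the subject of \S\ref{sec:results}.

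\section{Stochastic Lorenz Model\label{sec:model}}

We consider
\begin{align}
dX&=\sigma(Y-X)\,dt+A_1\,dW_1,\nonumber\\
dY&=[X(\rho-Z)-Y]\,dt+A_2\,dW_2,\label{eq:model}\\
dZ&=(XY-\beta Z)\,dt+A_3\,dW_3,\nonumber
\end{align}
with Prandtl number $\sigma>0$, Rayleigh number $\rho\ge0$ and geometric factor $\beta>0$. The $W_i$ are independent standard Wiener processes, and all three amplitudes $A_i$ are positive. The noise is additive, so the It\^o and Stratonovich readings agree. With $\mathbf F$ the drift, the generator is $\cL=\mathbf F\cdot\nabla+\frac12\sum_iA_i^2\partial_i^2$, and $\nabla\cdot\mathbf F=-(\sigma+1+\beta)$.

The function $H=X^2+Y^2+(Z-\rho-\sigma)^2$ satisfies
\begin{equation*}
\cL H\le-\min(2\sigma,2,\beta)H+K,\qquad K=\beta(\rho+\sigma)^2+\sum_iA_i^2 .
\end{equation*}
Hence $\cL H^n\le-c_nH^n+C_nK^n$ for each $n\ge1$, with positive constants that depend only on $n$, $\sigma$ and $\beta$. For a diffusion with smooth drift and constant nondegenerate noise, such inequalities have standard consequences \cite{Khasminskii12,MT93}. There is a unique stationary distribution, and it has a smooth positive density $p$. Its averages $\av{\cdot}$ obey
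\begin{equation}
\av{H^n}\le (C_n/c_n)K^n,\label{eq:moments}
\end{equation}
and the time average of any polynomial converges almost surely to its stationary average, from any initial state. Thus the transport $N=\av{XY}$ describes individual realizations as well as the ensemble.

We have $\av{\cL V}=0$ for every smooth $V$ that grows at most polynomially together with its derivatives. The choices $V=Z$, $X^2$ and $Y^2+Z^2$ give
\begin{equation}
N=\beta\av Z,\qquad \av{X^2}=N+\frac{A_1^2}{2\sigma},\qquad
\av{Y^2+\beta Z^2}=\rho N+\frac{A_2^2+A_3^2}{2}.\label{eq:balances}
\end{equation}

\section{Stochastic Maximal Transport\label{sec:bounds}}

In the tradition of Howard \cite{Howard72}, one bounds a flux by retaining only a few consequences of the equations of motion. For $\rho>1$ and no noise, the balances (\ref{eq:balances}) give the sharp bound $N\le\beta(\rho-1)$ \cite{SD15}. For equal amplitudes $A_i=A$ they give \cite{AW16}
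\begin{equation}
N\le\beta(\rho-1)+\frac{A^2}{\rho-1}\left[1+\frac1{2\sigma}\right].\label{eq:AW}
\end{equation}
We retain in addition the balance of entropy.

From now on we write $A=A_1$ and hold the ratios $A_2/A_1$ and $A_3/A_1$ fixed. The constants $C$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on these ratios and on $\sigma$ and $\beta$. In particular they do not depend on $\rho$ or $A$. We define
\begin{equation}
\kappa=\frac{\sigma^2(A_2^2+A_3^2)}{(1+\beta)A_1^2},\qquad N_\infty=\beta(\rho+\kappa).
\end{equation}
Our main result is that
\begin{align}
N&\le\beta\rho+C&&\text{for all }\rho\ge0\text{ and }A>0,\label{eq:main1}\\
|N-N_\infty|&\le C\left(A^{-1/3}+\rho/A\right)&&\text{for all }\rho\ge0\text{ and }A\ge C(1+\rho).\label{eq:main2}
\end{align}
The first two subsections give explicit bounds and prepare the proof of (\ref{eq:main1}) and (\ref{eq:main2}), which occupies the third. The fourth compares these results with polynomial methods.

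\subsection{Fisher Information Framework}

In the stationary state, the entropy produced by the noise is removed by the contraction of phase volume, so that
\begin{equation}
\sum_iA_i^2\av{(\partial_i\log p)^2}=2(\sigma+1+\beta).\label{eq:fisher}
\end{equation}
This identity is known, and Bedrossian, Blumenthal and Punshon-Smith \cite{BBP22} use it in the study of Lyapunov exponents. We include a proof, which also shows that the left side is finite.

Let $\Theta(p)=\log\max(1/n,\min(p,n))$, $\Psi_1(p)=\int_0^p\Theta$ and $\Psi_2(p)=(\min(p,n)-1/n)_+$, so that $p\Theta=\Psi_1+\Psi_2$. Let $\chi$ be a smooth cutoff to a ball of radius $R$. Multiplying the stationary Fokker--Planck equation by $\chi\Theta(p)$ and integrating by parts gives
\begin{equation*}
\frac12\sum_iA_i^2\int\chi\,\Theta'(p)(\partial_ip)^2=\int\Psi_1(p)\,\cL\chi+(\sigma+1+\beta)\int\chi\,\Psi_2(p).
\end{equation*}
The first term on the right vanishes as $R\to\infty$, because $|\Psi_1|\le p\log n$ and $\av{|\mathbf F|}<\infty$. Monotone convergence as $n\to\infty$ then gives (\ref{eq:fisher}).

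For the rest of this subsection let $A_i=A$. For any real $\tau$, put $r=\rho-2\tau+\tau^2$. The balances (\ref{eq:balances}) combine to give
\begin{equation}
\frac{N^2}{\beta}-rN=A^2\left[1+\frac{\tau^2}{2\sigma}\right]-\av{(Y-\tau X)^2}-\beta\Var Z.\label{eq:quad}
\end{equation}
The bound (\ref{eq:AW}) comes from taking $\tau=1$ and discarding the last two terms. However, (\ref{eq:fisher}) prevents these terms from being small. Let $I$ and $I'$ be the mean squares of the derivatives of $\log p$ along the unit vectors parallel to $(-\tau,1,0)$ and $(0,0,1)$. These directions are orthogonal, so $I+I'\le2(\sigma+1+\beta)/A^2$. The Cram\'er--Rao inequality says that the variance along a direction is at least the reciprocal of the corresponding mean square. With the Cauchy--Schwarz inequality it gives
\begin{equation*}
\av{(Y-\tau X)^2}+\beta\Var Z\ge\frac{1+\tau^2}{I}+\frac{\beta}{I'}\ge\frac{(\sqrt{1+\tau^2}+\sqrt\beta)^2}{I+I'} .
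\end{equation*}
Therefore, for every real $\tau$,
\begin{equation}
N\le\frac\beta2\left[r+\sqrt{r^2+\frac{4\theta_\tau A^2}{\beta}}\right],\qquad
\theta_\tau=1+\frac{\tau^2}{2\sigma}-\frac{(\sqrt{1+\tau^2}+\sqrt\beta)^2}{2(\sigma+1+\beta)}.\label{eq:closed}
\end{equation}
For $\tau=1$ and $\rho>1$ the right side is at most $\beta(\rho-1)+\theta_1A^2/(\rho-1)$, which is strictly smaller than (\ref{eq:AW}). It is also finite at $\rho=1$.

\subsection{Gaussian Background Framework}

We return to general amplitudes. Let $B^2=(A_2^2+A_3^2)/2$ and $\gamma=(1+\beta)/2$, and write
\begin{equation*}
X=Ax,\qquad Y=By,\qquad Z=\rho+\kappa+Bz .
\end{equation*}
Then $N-N_\infty=\beta B\av z$, and since $B/A$ is fixed our task is to estimate $A\av z$. We introduce $(a_1,a_2,a_3)=(1,A_2^2/B^2,A_3^2/B^2)$ and
\begin{equation*}
\alpha=\frac{\sigma B}{2\gamma A},\qquad
f=\frac{\beta(\rho+\kappa)}{B},\qquad
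\delta=\gamma a_2-1=\beta-\gamma a_3=\frac{\beta A_2^2-A_3^2}{A_2^2+A_3^2}.
\end{equation*}
Of these, only $f$ depends on $\rho$ or $A$. With $\partial_\vartheta=y\partial_z-z\partial_y$ the generator becomes
\begin{align}
\cL={}&Ax\partial_\vartheta+2\alpha(\gamma y\partial_x-\sigma x\partial_y)+\delta(y\partial_y-z\partial_z)-f\partial_z\nonumber\\
&+\left(\tfrac12\partial_x^2-\sigma x\partial_x\right)+a_2\left(\tfrac12\partial_y^2-\gamma y\partial_y\right)+a_3\left(\tfrac12\partial_z^2-\gamma z\partial_z\right).\label{eq:gen}
\end{align}
Let $w=y+iz$ and $s=|w|^2$. The choices $V=z$, $x^2$ and $s$ give
\begin{gather}
A\av{xy}=\beta\av z+f,\qquad 2\sigma\av{x^2}=1+4\gamma\alpha\av{xy},\nonumber\\
\av{y^2+\beta z^2}+2\sigma\alpha\av{xy}+f\av z=1.\label{eq:scaled}
\end{gather}

Our background is the Gaussian density $h\propto\exp(-\sigma x^2-\gamma s)$. Writing $p$ now for the density of $(x,y,z)$, we measure its departure from $h$ by
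\begin{equation*}
(u_1,u_2,u_3)=\nabla\log(p/h),\qquad D=\sum_ja_j\av{u_j^2}.
\end{equation*}
The $u_j$ are square integrable by (\ref{eq:fisher}). Hence, for $\phi$ growing at most polynomially together with the derivative concerned,
\begin{equation}
\av{\partial_x\phi}=\av{(2\sigma x-u_1)\phi},\quad
\av{\partial_y\phi}=\av{(2\gamma y-u_2)\phi},\quad
\av{\partial_z\phi}=\av{(2\gamma z-u_3)\phi}.\label{eq:ibp}
\end{equation}
Expanding the squares in $D$, integrating the cross terms by parts and using (\ref{eq:fisher}), we find
\begin{equation*}
D=4\sigma^2\av{x^2}+4\gamma^2\av{a_2y^2+a_3z^2}-2(\sigma+2\gamma).
\end{equation*}
Now $\gamma(a_2y^2+a_3z^2)=y^2+\beta z^2+\delta(y^2-z^2)$. On substituting (\ref{eq:scaled}) the terms in $\av{xy}$ cancel, which is the reason for our choice of $\kappa$, and we are left with the exact relation
\begin{equation}
D+4\gamma f\av z=4\gamma\delta\av{y^2-z^2}.\label{eq:entropy}
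\end{equation}

We call the noise \emph{balanced} if $A_3^2=\beta A_2^2$, that is, if $\delta=0$. In that case (\ref{eq:entropy}) gives $\av z\le0$. Equality would force $p=h$, and hence $\av{xy}=0$, which contradicts the first of (\ref{eq:scaled}) because $f>0$. Thus, for balanced noise and all $\rho$ and $A$,
\begin{equation}
N<N_\infty=\beta\left(\rho+\sigma^2A_2^2/A_1^2\right).\label{eq:balanced}
\end{equation}

\subsection{Boundary Layer Framework}

When $\delta\neq0$ we must control $\av{y^2-z^2}=\re\av{w^2}$. The term $Ax\partial_\vartheta$ rotates $w$ rapidly and suppresses its angular harmonics, except in a layer about $x=0$ where the rotation stops. We quantify this with a test function adapted to that layer. Below, $\|\phi\|=\av{|\phi|^2}^{1/2}$.

\emph{Three consequences of integration by parts.} First, let $k(x)\ge0$ be bounded, continuous and integrable, and let $M(y,z)\ge0$ be a polynomial. For $\phi=M\int_{-\infty}^xk$ we have $\av{kM}=-\av{\phi\,\partial_x\log p}$. Since $\|\partial_x\log p\|\lesssim1$ by (\ref{eq:fisher}),
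\begin{equation}
\av{kM}\lesssim\|M\|\int k\,dx.\label{eq:toolA}
\end{equation}

Second, let $G\ge0$ be bounded, with $y\partial_yG\le4G$ and $z\partial_zG\le4G$. Taking $\phi=yG$ in (\ref{eq:ibp}) gives $2\gamma\av{y^2G}\le5\av G+(\sup G)^{1/2}\|u_2\|\av{y^2G}^{1/2}$, and therefore
\begin{equation}
\av{y^2G}^{1/2}\le\frac{(\sup G)^{1/2}}{2\gamma}\|u_2\|+C\av G^{1/2}.\label{eq:hardy}
\end{equation}
The same holds with $z$ and $u_3$ in place of $y$ and $u_2$. For bounded $k(x)\ge0$ and $0<\epsilon\le1$, the choices $G=k$ and $G=kse^{-\epsilon s}$ yield in turn
\begin{equation}
\av{ks}\lesssim\av k+D\sup k,\qquad
\av{ks^2e^{-\epsilon s}}\lesssim\av k+\epsilon^{-1}D\sup k.\label{eq:toolB}
\end{equation}

Third, the operator $\partial_y+i\partial_z$ annihilates $w$ and maps $s$ to $2w$. Hence, for bounded complex $k(x)$, $n\ge1$ and $\lambda\ge0$, (\ref{eq:ibp}) gives
\begin{equation}
2(\gamma+\lambda)\av{kw^ne^{-\lambda s}}=\av{(u_2+iu_3)\,kw^{n-1}e^{-\lambda s}}.\label{eq:toolC}
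\end{equation}

\emph{The test function.} Let
\begin{equation*}
\eta=\frac{1+f}{A},\qquad g(x)=\int_0^\infty e^{ixt-\eta t^3/6}\,dt,
\end{equation*}
and suppose for now that $\eta\le1$. The function $g$ solves the inhomogeneous Airy equation
\begin{equation}
ixg+\tfrac12\eta g''=-1.\label{eq:airy}
\end{equation}
Its width $\eta^{1/3}$ is the scale familiar from diffusion in a shear flow \cite{RY83}. Rescaling $t$ and integrating by parts $j+1$ times shows that $|g^{(j)}|\lesssim(\eta^{1/3}+|x|)^{-j-1}$ for $j=0,1,2$. The imaginary part of (\ref{eq:airy}) then gives $|\re g|\lesssim\min(\eta^{-1/3},\eta/x^4)$. Using (\ref{eq:toolA}) with $M=1$, we obtain
\begin{gather}
|g|,\ |xg'|\lesssim\eta^{-1/3},\qquad |g'|\lesssim\eta^{-2/3},\qquad |xg|\lesssim1,\nonumber\\
\|g\|,\ \|xg'\|\lesssim\eta^{-1/6},\qquad\|g'\|\lesssim\eta^{-1/2},\qquad\av{|\re g|}\lesssim1.\label{eq:gbounds}
\end{gather}

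By (\ref{eq:ibp}), the second line of (\ref{eq:gen}) contributes $-\frac12\sum_ja_j\av{u_j\partial_jV}$ to $\av{\cL V}$. The term containing $\alpha$ contributes an amount that can be written in two ways,
\begin{equation}
\Gamma(V)=\alpha\av{u_2\partial_xV-u_1\partial_yV}=2\alpha\av{(\sigma xu_2-\gamma yu_1)V}.\label{eq:Gamma}
\end{equation}
Now take $V=g(x)\Phi(y,z)$, where $\partial_\vartheta\Phi=in\Phi$. Equation (\ref{eq:airy}) gives $Ax\partial_\vartheta V=-nA\Phi-\frac n2(1+f)g''\Phi$, and (\ref{eq:ibp}) gives $\av{g''\Phi}=\av{(2\sigma x-u_1)g'\Phi}$. Thus $\av{\cL V}=0$ becomes
\begin{equation}
nA\av\Phi=T_1+\dots+T_6,\label{eq:master}
\end{equation}
where
\begin{align*}
T_1&=\tfrac12[n(1+f)-1]\av{u_1g'\Phi},&
T_2&=-n\sigma(1+f)\av{xg'\Phi},\\
T_3&=\Gamma(g\Phi),&
T_4&=-\tfrac12\av{g(a_2u_2\partial_y\Phi+a_3u_3\partial_z\Phi)},\\
T_5&=\delta\av{g(y\partial_y-z\partial_z)\Phi},&
T_6&=-f\av{g\,\partial_z\Phi}.
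\end{align*}

\emph{The second harmonic.} To obtain estimates that are uniform in $\rho$, we cut off large values of $s$. Put $\epsilon=\eta^{1/2}$ and $\omega=1-e^{-\epsilon s}$, so that $1=\omega^2+2e^{-\epsilon s}-e^{-2\epsilon s}$, and define
\begin{equation*}
Q=1+(D/\eta)^{1/2}+\eta^{-11/12}D .
\end{equation*}
Take $n=2$ and $\Phi=w^2e^{-\lambda s}$, with $\lambda=\epsilon$ or $2\epsilon$. We claim that $|\re T_j|\lesssim(1+f)Q$ for each $j$.

We have $|\nabla\Phi|\lesssim|w|$, and (\ref{eq:toolB}) and (\ref{eq:gbounds}) give
\begin{equation*}
\|g'\Phi\|^2\lesssim\eta^{-1}+\eta^{-11/6}D,\qquad\|gw\|^2\lesssim\eta^{-1/3}+\eta^{-2/3}D .
\end{equation*}
With the first form of $\Gamma$, each of $T_1$, $T_3$ and $T_4$ is at most $C(1+f)D^{1/2}(\|g'\Phi\|+\|gw\|)$ in modulus, which proves the claim for these terms. For $T_2$ we use (\ref{eq:toolC}) together with $\|w\|\lesssim1+D^{1/2}$, which is a case of (\ref{eq:toolB}). This gives $|T_2|\lesssim(1+f)\eta^{-1/3}(D^{1/2}+D)$. For the remaining two terms we compute
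\begin{equation*}
(y\partial_y-z\partial_z)\Phi=2[s-\lambda(y^2-z^2)w^2]e^{-\lambda s},\qquad
\partial_z\Phi=2[iw-\lambda zw^2]e^{-\lambda s}.
\end{equation*}
By (\ref{eq:toolB}) and (\ref{eq:gbounds}), the parts proportional to $\lambda$, when averaged against $g$, are at most
\begin{equation*}
C\epsilon\eta^{-1/3}\av{(1+s^2)e^{-\epsilon s}}\lesssim1+\eta^{-1/3}D
\end{equation*}
in modulus. The other part of $\re T_5$ is at most $C\av{|\re g|s}\lesssim1+\eta^{-1/3}D$. The other part of $T_6$ is at most $Cf\|g\|D^{1/2}\lesssim f\eta^{-1/6}D^{1/2}$, by (\ref{eq:toolC}). This proves the claim. Dividing (\ref{eq:master}) by $A$, we obtain $|\re\av\Phi|\lesssim\eta Q$, and hence
\begin{equation}
\av{y^2-z^2}=\av{y^2\omega^2}-\av{z^2\omega^2}+O(\eta Q).\label{eq:split}
\end{equation}

It remains to bound the tails. Both $G=\omega$ and $G=\omega^2$ are admissible in (\ref{eq:hardy}), because $te^{-t}\le1-e^{-t}$ for $t\ge0$. Since $\omega\le\min(1,\epsilon s)$,
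\begin{equation*}
\av\omega\lesssim\epsilon(1+D),\qquad
\av{\omega^2}\le\epsilon\av{s\omega}\lesssim\epsilon(\av\omega+D)\lesssim\epsilon^2+\epsilon D .
\end{equation*}
Squaring (\ref{eq:hardy}) with $G=\omega^2$ therefore gives
\begin{equation*}
\av{y^2\omega^2}\le\frac{\|u_2\|^2}{4\gamma^2}+C\eta Q,\qquad
\av{z^2\omega^2}\le\frac{\|u_3\|^2}{4\gamma^2}+C\eta Q .
\end{equation*}
Here the constant $1/4\gamma^2$ matters. If $\delta\ge0$, then by (\ref{eq:split}) the right side of (\ref{eq:entropy}) is at most $(a_2-1/\gamma)\|u_2\|^2+C\eta Q$. If $\delta<0$, it is at most $(a_3-\beta/\gamma)\|u_3\|^2+C\eta Q$. Because $a_2,a_3<2$, in either case it is at most $(1-\mu)D+C\eta Q$, where $\mu=\min(1,\beta)/(1+\beta)$. Thus
\begin{equation*}
\mu D+4\gamma f\av z\le C\left[\eta+(\eta D)^{1/2}+\eta^{1/12}D\right].
\end{equation*}
The last two terms can be absorbed on the left when $\eta$ is small. Hence there is an $\eta_0\in(0,1]$, independent of $\rho$ and $A$, such that
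\begin{equation}
\tfrac12\mu D+4\gamma f\av z\le C\eta\qquad\text{whenever }\eta\le\eta_0.\label{eq:key}
\end{equation}

\emph{The first harmonic.} Suppose that $\eta\le\eta_0$ and $f\le1$. Then $\rho+\sigma\lesssim\rho+\kappa\lesssim A$, and (\ref{eq:moments}) shows that each moment of $(x,y,z)$ is bounded independently of $\rho$ and $A$. Therefore (\ref{eq:toolA}), with $M=s$ and $M=s^2$, and the bound $|xg|\lesssim1$ give
\begin{equation*}
\|g'w\|\lesssim\eta^{-1/2},\qquad\|gs\|\lesssim\eta^{-1/6},\qquad\|xgw\|\lesssim1 .
\end{equation*}
Take $n=1$ and $\Phi=w$ in (\ref{eq:master}). The coefficient in $T_1$ is now $f/2$, so $|T_1|\lesssim f(D/\eta)^{1/2}$. Each of $T_2,\dots,T_5$ is $O(\eta^{-1/6}D^{1/2})$. This follows from (\ref{eq:toolC}) for $T_2$, from the second form of $\Gamma$ for $T_3$, from the Cauchy--Schwarz inequality for $T_4$, and from the conjugate of (\ref{eq:toolC}) for $T_5=\delta\av{g\bar w}$. Finally, $T_6=-if\av g$. The imaginary part of (\ref{eq:master}) is therefore
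\begin{equation}
A\av z=-f\av{\re g}+O\!\left(f(D/\eta)^{1/2}+\eta^{-1/6}D^{1/2}\right).\label{eq:first}
\end{equation}
Since $1/A\le\eta$, this gives $|\av z|\lesssim\eta+(\eta D)^{1/2}$, and then (\ref{eq:key}) gives $D\lesssim\eta$. Returning to (\ref{eq:first}), we conclude that
\begin{equation}
A|\av z|\lesssim f+\eta^{1/3}\qquad\text{whenever }\eta\le\eta_0\text{ and }f\le1.\label{eq:limit}
\end{equation}
Both conditions hold when $A\ge C(1+\rho)$, and then $f\lesssim(1+\rho)/A$ and $\eta\le2/A$. This proves (\ref{eq:main2}).

\emph{The uniform bound.} To prove (\ref{eq:main1}) we must show that $A\av z\le C$, and we may assume that $\av z>0$. There are three cases.

(i) If $\eta\le\eta_0$ and $f\le1$, the bound follows from (\ref{eq:limit}).

(ii) If $\eta\le\eta_0$ and $f>1$, then (\ref{eq:key}) gives $A\av z\lesssim A\eta/f=(1+f)/f<2$.

(iii) If $\eta>\eta_0$, we use (\ref{eq:scaled}). The first relation shows that $\av{xy}>0$, and the last then shows that $\beta\av z^2\le1$ and $f\av z\le1$. Hence $A\av z=(1+f)\av z/\eta\le(1+\beta^{-1/2})/\eta_0$.

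This completes the proof of (\ref{eq:main1}).

\emph{The approach to the limit for balanced noise.} Let $\delta=0$, fix $\rho$, and let $A\to\infty$. Equations (\ref{eq:entropy}) and (\ref{eq:first}), with $D\lesssim\eta$, give $D\lesssim f^2\eta+f\eta^{5/6}D^{1/2}$. Thus $D\lesssim f^2\eta$, and the error in (\ref{eq:first}) is $o(f)$.

The marginal density $q(x)$ is uniformly bounded, by (\ref{eq:toolA}), and satisfies $\int|q'+2\sigma xq|\,dx\le D^{1/2}\to0$. As $\av{x^2}$ is bounded, $q$ converges locally uniformly to $(\sigma/\pi)^{1/2}e^{-\sigma x^2}$. Moreover, $\re g$ is a fixed integrable function rescaled to width $\eta^{1/3}$, and its integral is $\pi$ by Fourier inversion. Therefore $\av{\re g}\to\sqrt{\pi\sigma}$, and
\begin{equation}
N=N_\infty\left[1-\frac{\beta\sqrt{\pi\sigma}}{A}+o(A^{-1})\right].\label{eq:next}
\end{equation}

\subsection{Polynomial Framework}

In the auxiliary function method \cite{CGHP14,FGHC16,KOSB16}, one proves $N\le U$ by finding a polynomial $V$ such that $XY+\cL V\le U$ everywhere. Let $U_d$ be the infimum of such $U$ over polynomials of degree at most $d\ge2$. A sum-of-squares certificate with $V$ of this degree cannot do better than $U_d$. We bound $U_d$ from below by exhibiting probability distributions under which $\cL V$ has zero mean for every admissible $V$.

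First let $d=2$ and $A_i=A$. The cubic part of $\cL V$ must vanish, so the quadratic part of $V$ is a combination of $X^2$ and $Y^2+Z^2$. By continuity there is an $N_*>0$ such that
\begin{equation*}
\frac{N_*^2}{\beta}-\rho N_*+\frac{N_*^2}{P}=A^2,\qquad\text{where }P=N_*+\frac{A^2}{2\sigma}.
\end{equation*}
Put $\tau=N_*/P$, and place equal masses at the two points $(\pm\sqrt P,\pm\tau\sqrt P,N_*/\beta)$. This distribution satisfies (\ref{eq:balances}) with $N=N_*$, and $\cL X$ and $\cL Y$ have zero mean by symmetry. Hence $U_2\ge N_*$. But $N_*$ solves (\ref{eq:quad}) with the last two terms equal to zero, so it exceeds the right side of (\ref{eq:closed}). Thus, at every $\rho$ and $A$, the bound (\ref{eq:closed}) minimized over $\tau$ is strictly smaller than $U_2$.

Now take any $d$ and any amplitude ratios, and fix $\rho$. Write (\ref{eq:gen}) as $\cL=Ax\partial_\vartheta+\cL_1-f\partial_z$, where $\cL_1$ is independent of $A$ and $f\to0$ as $A\to\infty$. Split each polynomial $V(x,y,z)$ of degree at most $d$, with $V(0)=0$, into its angular mean $V_0$ and the remainder $V_1$. For real $c_0$ and $c_1$, the linear map
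\begin{equation*}
\Lambda_A(V,c_0,c_1)=\cL V_0+A^{-1}\cL V_1+c_0+c_1z
\end{equation*}
takes values in the polynomials of degree at most $d+1$. As $A\to\infty$ it converges to $\Lambda_\infty=\cL_1V_0+x\partial_\vartheta V_1+c_0+c_1z$.

The angular mean of $\Lambda_\infty$ is $\cL_0V_0+c_0$, where $\cL_0=\frac12\nabla^2-\sigma x\partial_x-\gamma(y\partial_y+z\partial_z)$. Since $h$ is rotationally symmetric and stationary for $\cL_0$, we have $\int\Lambda_\infty h=c_0$. Moreover, $\Lambda_\infty$ is injective. Indeed, if $\Lambda_\infty=0$, the terms of highest degree in $\cL_0V_0+c_0=0$ show that $V_0=0$ and $c_0=0$. Setting $x=0$ then gives $c_1=0$, and so $V_1=0$.

We seek a density $p_*$ that equals $h$ outside the unit ball and $h+\Pi$ inside it, where $\Pi$ is a polynomial of degree at most $d+1$. For a number $m>0$ we require that
\begin{equation*}
\int\Lambda_A(V,c_0,c_1)\,p_*=c_0+mc_1\qquad\text{for all }(V,c_0,c_1).
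\end{equation*}
This is a finite linear system for $\Pi$. By injectivity its limiting matrix has full row rank, and its right side is of size $O(m)+o(1)$, with constants that now depend on $d$. For large $A$ it therefore has a solution of that size. Fixing $m=m_d$ small enough, we have $p_*\ge0$ for all large $A$.

Under the probability density $p_*$, every $\cL V$ with $\deg V\le d$ has mean zero, and $z$ has mean $m_d$. The choice $V=Z$ shows that $XY$ has mean $N_\infty+\beta Bm_d$. Hence
\begin{equation}
U_d\ge N_\infty+\beta m_dB\qquad\text{for all sufficiently large }A,\label{eq:nogo}
\end{equation}
and so $U_d$ grows at least linearly with the noise amplitude.

\section{Results \& Interpretation\label{sec:results}}

Equations (\ref{eq:main1}) and (\ref{eq:main2}) determine the maximal stochastic transport up to an additive constant. For every $\rho\ge0$,
\begin{equation}
\beta\rho+\beta\kappa\ \le\ \sup_{A>0}\av{XY}\ \le\ \beta\rho+C.\label{eq:sup}
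\end{equation}
For equal amplitudes $\kappa=2\sigma^2/(1+\beta)$. At the classical values $\sigma=10$, $\beta=8/3$ and $\rho=28$, the transport tends to $N_\infty\approx220.1$ while (\ref{eq:AW}) diverges. At moderate amplitudes the useful bound is (\ref{eq:closed}), in which $\theta_1\approx0.71$ replaces the factor $1.05$ in (\ref{eq:AW}).

For balanced noise, (\ref{eq:balanced}) shows that the left inequality in (\ref{eq:sup}) is an equality, and (\ref{eq:next}) shows how the supremum is approached. In particular, for equal amplitudes and $\beta=1$ the optimal noise-independent bound is $\av{XY}<\rho+\sigma^2$.

These results bear on two earlier observations. Firstly, in the simulations of \cite{AW16} the transport in the chaotic regime lies below the deterministic maximum $\beta(\rho-1)$. This cannot persist at large amplitude, where the transport exceeds that maximum by an amount tending to $\beta(1+\kappa)$ at every $\rho>1$. Secondly, the roughly linear growth seen in the circuit of \cite{Weady18} cannot continue indefinitely in the ideal equations (\ref{eq:model}).

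The proof suggests a physical picture. Noise in $X$ randomizes the rate at which the temperature modes rotate into one another, and so it destroys the correlation that carries heat. We found that $D\lesssim1/A$ at large amplitude, so the scaled density is close to $h$, in which $Y$ and $Z$ share the thermal variance equally. The mean of $Z$ then adjusts to $\rho+\kappa$, the value at which the linear exchange between $X$ and $Y$ preserves $h$. Since $\kappa\to\infty$ as $A_1^2/(A_2^2+A_3^2)\to0$, the constant in (\ref{eq:main1}) must depend on the amplitude ratios. Our results therefore do not cover forcing of $Z$ alone, whose strong noise regime was analyzed by averaging in \cite{CZH21}.

The same picture explains (\ref{eq:nogo}). The rotation is ineffective only in a layer about $x=0$ whose width shrinks as $A^{-1/3}$. The function $g$ resolves this layer, whereas a polynomial of fixed degree cannot.

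Some questions remain open. For unbalanced noise we have not computed the constant in (\ref{eq:main1}), and we do not know for which parameters the transport overshoots $N_\infty$ at finite amplitude. We do not claim that the rate in (\ref{eq:main2}) is optimal, nor that (\ref{eq:closed}) improves on polynomials of high degree at moderate amplitude.

\section{Summary}

We combined the background method with the balance of entropy to bound the heat transport in the stochastic Lorenz equations. The transport exceeds $\beta\rho$ by at most a constant, uniformly in the Rayleigh number and the noise strength, and for strong noise it converges to $\beta[\rho+\sigma^2(A_2^2+A_3^2)/((1+\beta)A_1^2)]$. For balanced noise this limit is the exact supremum. The divergence with amplitude of the earlier bounds is thus a property of the method used to obtain them, and it is shared by polynomial auxiliary functions of every fixed degree.

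\begin{thebibliography}{99}

\bibitem{FP26} J. F\"oldes and J. H. Park, A lower bound on the Nusselt number in stochastically forced Rayleigh--B\'enard convection, arXiv:2611.32984 (2026).

\bibitem{FLN26} F. Flandoli, T. Lange, and C. Nobili, Covariance structures and transport regimes in stochastic convection, arXiv:2611.41098 (2026).

\bibitem{Lorenz63} E. N. Lorenz, J. Atmos. Sci. \textbf{20}, 130 (1963).

\bibitem{CZH21} M. Coti Zelati and M. Hairer, Commun. Math. Phys. \textbf{383}, 2243 (2021).

\bibitem{BW26} Y. Bills and J. S. Wettlaufer, Stochastic Lorenz dynamics and wind reversals in Rayleigh--B\'enard convection, arXiv:2602.16068 (2026).

\bibitem{Malkus72} W. V. R. Malkus, M\'em. Soc. R. Sci. Li\`ege, Ser. 6, \textbf{4}, 125 (1972).

\bibitem{Knobloch79} E. Knobloch, J. Stat. Phys. \textbf{20}, 695 (1979).

\bibitem{SD15} A. Souza and C. R. Doering, Phys. Lett. A \textbf{379}, 518 (2015).

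\bibitem{AW16} S. Agarwal and J. S. Wettlaufer, Phys. Lett. A \textbf{380}, 142 (2016); arXiv:1508.03665.

\bibitem{Fantuzzi15} G. Fantuzzi, in \emph{2015 Program of Study: Stochastic Processes in Atmospheric and Oceanic Dynamics}, Woods Hole Oceanographic Institution Tech. Rep. WHOI-2016-05 (2016), pp. 188--226.

\bibitem{CGHP14} S. I. Chernyshenko, P. Goulart, D. Huang, and A. Papachristodoulou, Philos. Trans. R. Soc. A \textbf{372}, 20130350 (2014).

\bibitem{FGHC16} G. Fantuzzi, D. Goluskin, D. Huang, and S. I. Chernyshenko, SIAM J. Appl. Dyn. Syst. \textbf{15}, 1962 (2016).

\bibitem{KOSB16} J. Kuntz, M. Ottobre, G.-B. Stan, and M. Barahona, SIAM J. Sci. Comput. \textbf{38}, A3891 (2016).

\bibitem{Goluskin18} D. Goluskin, J. Nonlinear Sci. \textbf{28}, 621 (2018).

\bibitem{Weady18} S. Weady, S. Agarwal, L. Wilen, and J. S. Wettlaufer, Phys. Lett. A \textbf{382}, 1731 (2018); arXiv:1712.04815.

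\bibitem{Khasminskii12} R. Khasminskii, \emph{Stochastic Stability of Differential Equations}, 2nd ed. (Springer, 2012), Chaps. 3 and 4.

\bibitem{MT93} S. P. Meyn and R. L. Tweedie, Adv. Appl. Probab. \textbf{25}, 518 (1993).

\bibitem{Howard72} L. N. Howard, Annu. Rev. Fluid Mech. \textbf{4}, 473 (1972).

\bibitem{BBP22} J. Bedrossian, A. Blumenthal, and S. Punshon-Smith, Invent. Math. \textbf{227}, 429 (2022); arXiv:2007.15827, Theorem A.

\bibitem{RY83} P. B. Rhines and W. R. Young, J. Fluid Mech. \textbf{133}, 133 (1983).

\end{thebibliography}

\end{document}
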